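\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\length}{length}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Torsion and non-reduced Picard schemes\\ of surfaces of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the torsion subgroup scheme of the N\'eron--Severi group scheme of a minimal surface of general type has order at most $2^{88K^2+1}$, in every characteristic. This is optimal up to the constant in the exponent. It follows that the Picard scheme is reduced in characteristic $p>2^{88K^2+1}$, which makes a theorem of Liedtke explicit. For smooth projective varieties of any fixed dimension we bound the logarithm of the same order by a polynomial in the degree.

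For regular complex surfaces, theta functions give much smaller constants. The torsion group has at most $2^{3K^2+1}$ elements if $K^2\geq5$, and at most $2^{K^2+1}$ elements if there is a smooth canonical curve.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective variety over an algebraically closed field $k$. The numerically trivial line bundles on $X$ are parametrized by a proper group scheme $\Pic^\tau_X$. Its reduced identity component is an Abelian variety, whose dimension we call $q$. We set
\[
T_X=\Pic^\tau_X/(\Pic^0_X)_{\mathrm{red}},\qquad \sigma(X)=\dim_kH^0(T_X,\cO_{T_X}).
\]
Over the complex numbers $\sigma(X)$ is Severi's torsion number, the order of the torsion subgroup of $H_1(X,\ZZ)$. In characteristic $p$ the finite group scheme $T_X$ can be non-reduced, as Igusa \cite{igusa} and Serre \cite{serre} discovered. This happens exactly when $h^1(\cO_X)>q$.

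The problem studied here is how large $\sigma(X)$ can be for a minimal surface of general type with given $K_X^2$. Such surfaces form a bounded family, so a bound exists. For complex surfaces with $p_g=0$ one has $\sigma\leq5$ if $K_X^2=1$ and $\sigma\leq9$ if $K_X^2=2$ (see \cite{miyaoka,reid,mpr}). These results rest on the geography of the \'etale covers of $X$, and that method needs $K_X^2/\chi(\cO_X)$ to be small.

In positive characteristic, Liedtke \cite{liedtke} deduced from boundedness that $\Pic_X$ is reduced once $p$ is large with respect to $K_X^2$. The argument gives no value for the threshold. For numerical Godeaux surfaces he showed that non-reducedness forces $p\leq5$ \cite{godeaux}. Explicit bounds valid for all varieties were found by Kweon, first for the group $T_X(k)$ \cite{kweon1} and then for the group scheme $T_X$ \cite{kweon2}. They are iterated exponentials in the dimension of an ambient projective space, so through a pluricanonical embedding they give iterated exponentials in $K_X^2$. We know of no earlier general bound that is simply exponential in $K_X^2$.

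Our main result determines the true order of growth.

\begin{theorem}\label{thm_main}
Let $X$ be a minimal surface of general type over an algebraically closed field of any characteristic. Then
\[
\sigma(X)\leq 2^{\,88K_X^2+1-q}.
\]
\end{theorem}

In every characteristic there are surfaces with $K_X^2$ arbitrarily large and $\sigma(X)\geq3^{K_X^2/8}$. Hence only the constant in the exponent can be improved.

\begin{corollary}\label{cor_reduced}
A minimal surface of general type in characteristic $p>2^{88K_X^2+1}$ has reduced Picard scheme, that is, $h^1(\cO_X)=q$.
\end{corollary}

The same method applies to all smooth projective varieties. The resulting bound does not involve the ambient space.

\begin{theorem}\label{thm_degree}
Let $X\subset\PP^r$ be a smooth variety of dimension $n\geq2$ and degree $d$. Then
\[
\log_2\sigma(X)\leq 2^{\binom n2+4}\,d\,(d+n)^n.
\]
If $n=2$ or the characteristic is zero, then $\log_2\sigma(X)\leq32\,d\,(d+1)^2$.
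\end{theorem}

Like Kweon, we count components of an auxiliary scheme. He uses a Hilbert scheme of divisors. We use the scheme of $2\times2$ matrices of determinant zero with entries in $H^0(X,L^2)$, for a suitable line bundle $L$. Such a matrix factors through a line bundle, as in the classical description of quadrics of rank four through a curve (cf.\ \cite{am}). For $L=4K_X$ this scheme is cut out by quadrics in a number of variables that is linear in $K_X^2$. We show that $T_X$ contributes irreducible components to it, with at least the right multiplicities, and apply B\'ezout's theorem.

A different argument gives a much better constant for regular surfaces.

\begin{theorem}\label{thm_theta}
Let $X$ be a smooth projective surface with $H^1(X,\cO_X)=0$, and let $C\subset X$ be a smooth irreducible curve of genus $g$. Assume that
\[
h^0(X,\cO_X(C)\otimes\eta)\geq h^0(X,\cO_X(C))
\]
for every numerically trivial $\eta$. Then $\sigma(X)\leq2^g$.
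\end{theorem}

\begin{corollary}\label{cor_regular}
Let $X$ be a minimal complex surface of general type with $q=0$.
\begin{enumerate}
\item If $K_X^2\geq5$, then $|H_1(X,\ZZ)|\leq2^{3K_X^2+1}$.
\item If $|K_X|$ contains a smooth curve, then $|H_1(X,\ZZ)|\leq2^{K_X^2+1}$.
\end{enumerate}
\end{corollary}

Two things are not settled here. We do not determine the best constant in Theorem \ref{thm_main}. Also, the torsion in our examples has small exponent, so they do not show that the threshold in Corollary \ref{cor_reduced} has to be exponential.

Section \ref{sec_pre} collects the vanishing theorems and the form of B\'ezout's theorem that we need. Section \ref{sec_ex} contains the examples. In Section \ref{sec_matrices} we study the scheme of matrices, and in Section \ref{sec_bounds} we deduce Theorems \ref{thm_main} and \ref{thm_degree}. Theorem \ref{thm_theta} is proved in Section \ref{sec_theta}, and Section \ref{sec_pg0} gives a variant for $p_g=0$. The last two sections do not use Sections \ref{sec_matrices} and \ref{sec_bounds}.

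\paragraph{Notation and conventions}
The field $k$ is algebraically closed of characteristic $p\geq0$. Varieties are irreducible and projective, and surfaces are smooth. We write $P=P_X$ for $\Pic^\tau_X$ and $A=A_X$ for $(\Pic^0_X)_{\mathrm{red}}$, so that $T=T_X=P/A$. The letter $\eta$ denotes a numerically trivial line bundle, and $\equiv$ denotes numerical equivalence. Tensor products of line bundles are often written additively. If $H$ is very ample on a smooth variety $X$ of dimension $n$, we put
\[
\kappa(X,H)=\frac{K_X.H^{n-1}}{H^n}.
\]

\section{Preliminaries}\label{sec_pre}

\subsection{Vanishing and base points}

The following statement is due to Mumford, Ramanujam and Reider \cite{reider} in characteristic zero. In positive characteristic it is due to Terakawa \cite{terakawa}, building on Shepherd-Barron \cite{sb}; see also \cite[Section 2]{dcf}.

\begin{theorem}\label{thm_terakawa}
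Let $X$ be a minimal surface of general type and let $D$ be a nef divisor with $D^2\geq K_X^2+6$. Then $H^i(X,K_X+D)=0$ for $i>0$. If $|K_X+D|$ has a base point, there is an effective divisor $E$ with $(D.E,E^2)=(0,-1)$ or $(1,0)$.
\end{theorem}

For $p=2$ the references have $\max\{K_X^2,\,K_X^2-3\chi(\cO_X)+2\}$ in place of $K_X^2$. The two numbers agree, because $\chi(\cO_X)>0$ by Gu, Sun and Zhou \cite{gsz}.

\begin{corollary}\label{cor_4K}
Let $X$ be a minimal surface of general type and let $m\geq4$. For every $\eta$, the line bundle $mK_X+\eta$ is globally generated and has no higher cohomology.
\end{corollary}

\begin{proof}
Take $D=(m-1)K_X+\eta$. Then $D^2\geq9K_X^2\geq K_X^2+6$. The number $D.E$ is divisible by $m-1\geq3$, so it is not $1$. If it is $0$, then $K_X.E=0$, and $E^2$ is even by adjunction.
\end{proof}

For arbitrary polarized varieties we use the following result.

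\begin{theorem}[{\cite[Theorem II.6.2]{kollar}}]\label{thm_kollar}
Let $X$ be a smooth variety of dimension $n\geq2$ in characteristic $p>0$, and let $M$ be an ample line bundle with $H^1(X,M^{-1})\neq0$. Suppose that $X$ is covered by a family of curves $\Gamma$ with $((p-1)M-K_X).\Gamma>0$. Then $X$ contains a rational curve $R$ with
\[
M.R\leq 2n\,\frac{M.\Gamma}{((p-1)M-K_X).\Gamma}.
\]
\end{theorem}

\begin{corollary}\label{cor_vanishing}
Let $H$ be very ample on a smooth variety $X$ of dimension $n\geq2$, and let $m$ be a positive integer. If $p=0$ or $m>\kappa(X,H)+2n$, then $H^1(X,-mH+\eta)=0$ for every $\eta$.
\end{corollary}

\begin{proof}
For $p=0$ this is Kodaira vanishing. Let $p>0$ and suppose that the group is non-zero. Apply Theorem \ref{thm_kollar} to $M=mH-\eta$ and to the curve sections of $X$. Since $M.R\geq m$, we get $(p-1)m-\kappa(X,H)\leq2n$, which is a contradiction.
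\end{proof}

Put $d=H^n$. A smooth curve section of $X$ has genus between $0$ and $\binom{d-1}2$. By adjunction,
\begin{equation}\label{eq_kappa}
-n-1\leq\kappa(X,H)\leq d-n-2.
\end{equation}

\subsection{The Picard scheme}

We refer to \cite{kleiman} for the following facts. The scheme $P$ is an open and proper subgroup scheme of $\Pic_X$, with tangent space $H^1(X,\cO_X)$. Fix $x_0\in X(k)$. Then $\Pic_X$ represents line bundles with a trivialization along $x_0$, so there is a Poincar\'e bundle $\cP$ on $X\times P$ trivialized along $\{x_0\}\times P$.

The quotient map $P\to T$ is an $A$-torsor. In particular it is smooth, with irreducible fibres of dimension $q$.

\begin{lemma}\label{lem_lefschetz}
Let $Y$ be a smooth ample divisor on a smooth variety $X$ of dimension at least $3$. If $H^1(X,-Y+\eta)=0$ for every $\eta$, then $\sigma(X)\leq\sigma(Y)$.
\end{lemma}

\begin{proof}
By hypothesis $H^0(X,\eta)\to H^0(Y,\eta|_Y)$ is surjective. So if $\eta|_Y$ is trivial, then $\eta$ has a section and is trivial. The hypothesis for $\eta=0$ shows that $H^1(\cO_X)\to H^1(\cO_Y)$ is injective. Thus $P_X\to P_Y$ has trivial kernel as a scheme, and it is a closed immersion.

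By the weak Lefschetz theorem, $X$ and $Y$ have the same first $\ell$-adic Betti number. Hence $A_X$ and $A_Y$ have the same dimension, and $A_X$ maps isomorphically onto $A_Y$. It follows that $T_X$ is a subgroup scheme of $T_Y$.
\end{proof}

\subsection{B\'ezout's theorem}

\begin{lemma}\label{lem_bezout}
Let $\Sigma\subset\mathbb{A}^m$ be a closed subscheme defined by quadratic forms. Let $Y_1,\ldots,Y_s$ be distinct irreducible components of $\Sigma$, all of codimension $c<m$. Then
\[
\sum_{i=1}^s\length\cO_{\Sigma,Y_i}\leq2^c.
\]
\end{lemma}

\begin{proof}
Let $V\supset\Sigma$ be the scheme defined by $c$ general linear combinations of the given forms. These forms have no common zero outside $\Sigma$, so $V\setminus\Sigma$ is empty or of pure codimension $c$.

Each $Y_i$ is a component of $V$. Indeed, a strictly larger irreducible subset of $V$ would not lie in $\Sigma$ and would have codimension less than $c$.

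At the generic point of $Y_i$ the $c$ forms are a regular sequence. Hence $\length\cO_{V,Y_i}$ is their intersection multiplicity along $Y_i$, and it is at least $\length\cO_{\Sigma,Y_i}$. The refined B\'ezout theorem in $\PP^{m-1}$ \cite[Theorem 12.3]{fulton} gives $\sum_i\length(\cO_{V,Y_i})\deg Y_i\leq2^c$.
\end{proof}

\section{Examples}\label{sec_ex}

The first two examples are quotients of products of curves, a classical source of torsion. Together they show that exponential growth occurs in every characteristic.

\begin{example}[regular surfaces, $p\neq2$]\label{ex_two}
Let $G=(\ZZ/2)^3$, with basis $e_1,e_2,e_3$, and let $s\geq6$ be even. Take two $G$-covers of $\PP^1$:
\begin{itemize}
\item $F\to\PP^1$, branched at five points with local monodromies $e_1$, $e_1$, $e_2$, $e_3$, $e_2+e_3$;
\item $B\to\PP^1$, branched at $s$ points, where the local monodromy is $e_1+e_3$ twice, $e_1+e_2+e_3$ twice, and $e_1+e_2$ at the other $s-4$ points.
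\end{itemize}
Both curves are connected, with $\deg K_F=4$ and $\deg K_B=4s-16$. No element of $G$ occurs in both lists, so $G$ acts freely on $B\times F$. The quotient $X$ is minimal of general type, with $H^1(X,\cO_X)=0$ and $K_X^2=4s-16$.

The fibration $X\to B/G$ has $s$ double fibres $2F_1,\ldots,2F_s$. Let $\Phi$ be a general fibre. To a subset $I\subset\{1,\ldots,s\}$ of even cardinality associate the $2$-torsion class
\[
\sum_{i\in I}F_i-\frac{|I|}{2}\,\Phi.
\]
This is a homomorphism for the symmetric difference of sets. It is injective, because every member of $|a\Phi|$ is a sum of whole fibres. Therefore
\[
\sigma(X)\geq2^{s-1}=2^{K_X^2/4+3}.
\]
\end{example}

\begin{example}[$p\neq3$]\label{ex_three}
Let $B$ be the curve $y^3=f(x)$, where $f$ is separable of degree $b+2\geq6$ divisible by $3$. It has genus $b$ and an action of $G=\langle\gamma\rangle\simeq\ZZ/3$. Let $F$ be a connected \'etale $G$-cover of a curve of genus $2$. Then $X=(B\times F)/G$ is minimal of general type, with $K_X^2=8(b-1)$.

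On the Jacobian $J(B)$ we have $(1-\gamma)^2=-3\gamma$, so $J(B)^G$ has $3^b$ elements. Pulling back to $\Pic^\tau_{B\times F}=J(B)\times J(F)$ and projecting gives a homomorphism $P_X(k)\to J(B)^G$. It is trivial on $A_X$, since the target is finite. It is also surjective: an invariant line bundle on $B$ can be linearized because $G$ is cyclic, and its pull-back to $B\times F$ then descends to $X$. Hence
\[
\sigma(X)\geq3^b=3^{K_X^2/8+1}.
\]
\end{example}

\begin{example}[equality in Theorem \ref{thm_theta}]
Let $X$ be a complex Enriques surface and let $C$ be a smooth half-fibre of an elliptic pencil. Then $h^0(C)=h^0(C+K_X)=1$, the genus of $C$ is $1$, and $\sigma(X)=2$.
\end{example}

\section{Matrices of rank one}\label{sec_matrices}

This section is devoted to the following bound.

\begin{proposition}\label{prop_key}
Let $X$ be a surface and let $L$ be a line bundle on $X$. Assume that for every $\eta$ the bundle $L\otimes\eta$ is globally generated and has no higher cohomology. Then
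\[
\log_2\sigma(X)\leq4\bigl(h^0(L^2)-h^0(L)\bigr)+1-q.
\]
\end{proposition}

Write $\nu=h^0(L)$ and $N=h^0(L^2)$. By Riemann--Roch, $h^0(L\otimes\eta)=\nu$ for all $\eta$. Let
\[
\Sigma\subset H^0(X,L^2)^{\oplus4}\simeq\mathbb{A}^{4N}
\]
be the scheme of matrices $f=(f_{ij})_{i,j=1,2}$ such that
\begin{equation}\label{eq_det}
f_{11}f_{22}-f_{12}f_{21}=0\quad\text{in }H^0(X,L^4).
\end{equation}
The coordinates of \eqref{eq_det} are quadratic forms on $\mathbb{A}^{4N}$.

Fix $x_0\in X(k)$ and a trivialization of $L$ at $x_0$. By cohomology and base change, the sheaves
\[
\cE^\pm=(\mathrm{pr}_P)_*(L\otimes\cP^{\pm1})
\]
are locally free of rank $\nu$ on $P$, and their formation commutes with base change. In the total space of $(\cE^+)^{\oplus2}\oplus(\cE^-)^{\oplus2}$ we define a locally closed subscheme $Z$. For a $k$-algebra $R$, a point of $Z(R)$ consists of a point $\eta\in P(R)$ and sections
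\[
s_1,s_2\in H^0(X_R,L\otimes\eta),\qquad t_1,t_2\in H^0(X_R,L\otimes\eta^{-1}),
\]
subject to two conditions:
\begin{itemize}
\item $s_1(x_0)=1$;
\item the loci $\{s_1=s_2=0\}$ and $\{t_1=t_2=0\}$ are finite over $\Spec R$.
\end{itemize}

The bundles $L\otimes\eta$ are globally generated. So the first condition defines an affine bundle of rank $4\nu-1$ over $P$, and the second defines an open subset meeting every fibre. Thus $Z\to T$ is smooth and surjective, with irreducible fibres of dimension
\[
\delta=4\nu-1+q.
\]
The irreducible components $Z_\tau$ of $Z$ are therefore indexed by the points $\tau\in T(k)$. If $\zeta_\tau$ is the generic point of $Z_\tau$, smoothness gives $\length\cO_{Z,\zeta_\tau}=\length\cO_{T,\tau}$. Summing over $\tau$,
\begin{equation}\label{eq_lengths}
\sigma(X)=\sum_{\tau\in T(k)}\length\cO_{Z,\zeta_\tau}.
\end{equation}

Multiplication of sections defines a morphism
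\[
\mu\colon Z\to\Sigma,\qquad f_{ij}=s_it_j.
\]
We regard a matrix $f$ as a map $\cO^{\oplus2}\to(L^2)^{\oplus2}$. Then $\mu(\eta,s,t)$ is the composition
\begin{equation}\label{eq_factor}
\cO^{\oplus2}\xrightarrow{\ s\ }L\otimes\eta\xrightarrow{\ t\ }(L^2)^{\oplus2}.
\end{equation}

\begin{lemma}\label{lem_mono}
The morphism $\mu$ is a monomorphism.
\end{lemma}

\begin{proof}
Let $R$ be a finitely generated $k$-algebra. Suppose that $(\eta,s,t)$ and $(\eta',s',t')$ in $Z(R)$ have the same image $f$. Let $U\subset X_R$ be the open set where $f$ is not the zero matrix. It is the set where neither $s$ nor $t$ vanishes, so its complement is finite over $R$.

On $U$, the first map in \eqref{eq_factor} is surjective and the second is locally split injective. So $L\otimes\eta$ is identified on $U$ with the image of $f$, and the same holds for $L\otimes\eta'$. We obtain an isomorphism between these two bundles on $U$ which carries $s$ to $s'$ and $t$ to $t'$.

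The scheme $X_R$ is flat over $R$, and the points outside $U$ are closed points of the fibres, which are smooth surfaces. Hence $\cO_{X_R}$ has depth at least $2$ at these points. The isomorphism and its inverse therefore extend uniquely to $X_R$, and the extension still carries $(s,t)$ to $(s',t')$. It respects the trivializations along $x_0$, because $s_1(x_0)=s_1'(x_0)=1$. So the two points of $Z(R)$ are equal.
\end{proof}

\begin{lemma}\label{lem_component}
For every $\tau\in T(k)$, the closure $Y_\tau$ of $\mu(Z_\tau)$ is an irreducible component of $\Sigma$ of dimension $\delta$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem_mono} we have $\dim Y_\tau=\delta$. Let $Y$ be an irreducible component of $\Sigma$ containing $Y_\tau$. It suffices to show that the generic point of $Y$ lies in $\mu(Z)$, for then $\dim Y\leq\dim Z=\delta$.

Choose a closed point $(\eta^0,s^0,t^0)$ of $Z_\tau$, with image $f^0$. There are a discrete valuation ring $R$ and a point $f\in\Sigma(R)$ which sends the closed point of $\Spec R$ to $f^0$ and the generic point to the generic point of $Y$. Let $U\subset X_R$ be the set where $f$ is non-zero. Its complement is proper over $R$ with finite closed fibre. So the complement is finite over $R$, and has codimension at least $2$ in the regular scheme $X_R$.

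On $U$ the matrix $f$ has determinant zero and locally has an invertible entry. Its image is thus a line subbundle of $(L^2)^{\oplus2}$, and this image commutes with restriction to the fibres. Since $X_R$ is regular, it extends to a line bundle $\cM$ on $X_R$. The factorization of $f$ extends too:
\[
\cO^{\oplus2}\xrightarrow{\ s\ }\cM\xrightarrow{\ t\ }(L^2)^{\oplus2}.
\]

On the closed fibre, this factorization is isomorphic to $(L\otimes\eta^0,s^0,t^0)$ away from finitely many points, hence everywhere. In particular $s_1(x_0)$ generates $\cM$ along $\{x_0\}\times\Spec R$, and we use it to trivialize $\cM\otimes L^{-1}$ there. The resulting morphism $\Spec R\to\Pic_X$ sends the closed point into the open subscheme $P$, so it factors through $P$. The zero loci of $s$ and $t$ lie outside $U$, so they are finite over $R$. We have lifted $f$ to a point of $Z(R)$, and the generic point of $Y$ lies in $\mu(Z)$.
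\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_key}]
By the two lemmas, the $Y_\tau$ are distinct irreducible components of $\Sigma$, all of codimension
\[
c=4N-\delta=4(N-\nu)+1-q.
\]
A monomorphism of finite type is unramified and induces isomorphisms on residue fields. Hence the map of Artinian local rings $\cO_{\Sigma,Y_\tau}\to\cO_{Z,\zeta_\tau}$ is surjective. Equation \eqref{eq_lengths} and Lemma \ref{lem_bezout} now give
\[
\sigma(X)\leq\sum_{\tau}\length\cO_{\Sigma,Y_\tau}\leq2^c.\qedhere
\]
\end{proof}

\section{Bounds in arbitrary characteristic}\label{sec_bounds}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Corollary \ref{cor_4K}, Proposition \ref{prop_key} applies to $L=4K_X$, and
\[
h^0(4K_X)=6K_X^2+\chi(\cO_X),\qquad h^0(8K_X)=28K_X^2+\chi(\cO_X).
\]
So $\log_2\sigma(X)\leq88K_X^2+1-q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_reduced}]
If $\Pic_X$ is not reduced, then the identity component of $T_X$ is a non-trivial connected finite group scheme. Its order is a power of $p$, so $p\leq\sigma(X)\leq2^{88K_X^2+1}$.
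\end{proof}

For Theorem \ref{thm_degree} we begin with polarized surfaces.

\begin{lemma}\label{lem_polarized}
Let $H$ be very ample on a surface $S$, let $e=H^2$, and let $m>\kappa(S,H)+4$ be an integer. Then $\log_2\sigma(S)\leq32\,m^2e$.
\end{lemma}

\begin{proof}
By \eqref{eq_kappa} we have $m\geq2$. Corollary \ref{cor_vanishing} and Serre duality give
\[
H^1(K_S+jH+\eta)=0\quad(j\geq m),\qquad H^2(K_S+jH+\eta)=0\quad(j\geq1).
\]
Put $L=K_S+(m+1)H$. Then every $L\otimes\eta$ is $0$-regular with respect to $H$ in the sense of Castelnuovo--Mumford. So it is globally generated and has no higher cohomology.

Set $a=4m-6$. We have $2L.H=2(\kappa(S,H)+m+1)e\leq ae$, so $2L-(a+1)H$ has no sections. Restricting the bundles $2L-jH$ to a smooth curve in $|H|$, we find
\[
h^0(2L)\leq\sum_{j=0}^a\bigl((a-j)e+1\bigr)\leq e\binom{a+2}{2}\leq8m^2e.
\]
Since $h^0(L)\geq1$, Proposition \ref{prop_key} gives $\log_2\sigma(S)\leq4h^0(2L)\leq32m^2e$.
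\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_degree}]
Let $H$ be the hyperplane class. If $n=2$, then $\kappa(X,H)\leq d-4$, and Lemma \ref{lem_polarized} applies with $m=d+1$. If $p=0$, Corollary \ref{cor_vanishing} and Lemma \ref{lem_lefschetz} let us replace $X$ by a general hyperplane section. This reduces the claim to the case $n=2$.

In general, put $m_i=2^i(d+n)$. Let $X_0=X$, and for $0\leq i<n-2$ let $X_{i+1}$ be a general member of $|m_iH|$ on $X_i$. Write $\kappa_i=\kappa(X_i,H)$. We have $m_0>\kappa_0+2n$ by \eqref{eq_kappa}, and $\kappa_{i+1}=\kappa_i+m_i$ by adjunction. By induction, $m_i>\kappa_i+2n$ for all $i$.

Corollary \ref{cor_vanishing} and Lemma \ref{lem_lefschetz} show that $\sigma(X)\leq\sigma(X_{n-2})$. The surface $X_{n-2}$ has degree
\[
e=2^{\binom{n-2}2}\,d\,(d+n)^{n-2}.
\]
Lemma \ref{lem_polarized} with $m=m_{n-2}$ yields
\[
\log_2\sigma(X)\leq32\cdot4^{n-2}(d+n)^2e=2^{\binom n2+4}\,d\,(d+n)^n.\qedhere
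\]
\end{proof}

\section{Theta divisors and regular surfaces}\label{sec_theta}

In this section $X$ is a surface with $H^1(X,\cO_X)=0$. Then $T=P$ is reduced, and we regard it as a finite group, written additively.

The starting point is that a non-trivial torsion twist of the characteristic series of $C$ has more sections than the series itself. We turn this into a family of second order theta functions with a triangular matrix of values. This way of bounding a finite set is familiar from the linear algebra method in combinatorics (cf.\ \cite{lovasz}). The statement below is slightly more general than Theorem \ref{thm_theta}, for use in the next section.

\begin{proposition}\label{prop_theta}
Let $C\subset X$ be a smooth irreducible curve of genus $g$. Let $\eta_1,\ldots,\eta_m\in T$ be distinct elements such that
\[
h^0(X,C+\eta_j-\eta_i)\geq h^0(X,C)\quad\text{for all }i<j.
\]
Then $m\leq2^g$.
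\end{proposition}

\begin{proof}
Let $N_C=\cO_C(C)$ and $r=h^0(X,C)-1$. Consider the sequence
\[
0\to\eta\to\cO_X(C)\otimes\eta\to N_C\otimes\eta\to0.
\]
For $\eta=0$ it gives $h^0(N_C)=r$, because $H^1(\cO_X)=0$. For $\eta=\eta_j-\eta_i$ with $i<j$ it gives $h^0(N_C\otimes\eta)\geq r+1$, because $H^0(\eta)=0$.

Let $D$ be a sum of $r$ general points of $C$, so that $h^0(N_C(-D))=0$. If a line bundle has $h^0=0$ and $h^1>0$, adding a general point to it keeps $h^0=0$. Hence there is an effective divisor $D'$ such that
\[
\xi=N_C(D'-D)
\]
has degree $g-1$ and no sections. On the other hand, for $i<j$,
\begin{equation}\label{eq_special}
h^0\bigl(\xi+(\eta_j-\eta_i)|_C\bigr)\geq(r+1)-r=1.
\end{equation}
If $g=0$ this forces $m\leq1$, so assume $g\geq1$.

Let $J$ be the Jacobian of $C$, and put $x_i=\eta_i|_C\in J$. Consider the theta divisor
\[
\Theta=\{x\in J\mid h^0(\xi+x)>0\},
\]
and write $\Theta_y$ for its translate by $y\in J$. By the choice of $\xi$ we have $x_i\notin\Theta_{x_i}$. By \eqref{eq_special} we have $x_j\in\Theta_{x_i}$ for $i<j$.

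Choose $y\in J$ general, so that $x_j\notin\Theta_{y-x_i}$ for all $i,j$. By the theorem of the square, all the divisors
\[
\Theta_{x_i}+\Theta_{y-x_i}
\]
are cut out by sections $\theta_i$ of the single line bundle $\cO_J(\Theta+\Theta_y)$. This bundle is numerically equivalent to $2\Theta$, so its space of sections has dimension $2^g$. We have $\theta_i(x_i)\neq0$, and $\theta_i(x_j)=0$ for $i<j$. Therefore the $\theta_i$ are linearly independent, and $m\leq2^g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_theta}]
Apply Proposition \ref{prop_theta} to the list of all the elements of $T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_regular}]
Since $q=0$, the group $H_1(X,\ZZ)$ is finite of order $\sigma(X)$.

If $K_X^2\geq5$, then $|2K_X|$ is free by Reider's theorem \cite{reider}. A general member is a smooth connected curve of genus $3K_X^2+1$. By Kawamata--Viehweg vanishing, $h^0(2K_X+\eta)$ does not depend on $\eta$. So Theorem \ref{thm_theta} gives (1).

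A smooth canonical curve is connected and has genus $K_X^2+1$. For $\eta\neq0$ we have $h^2(K_X+\eta)=0$, hence
\[
h^0(K_X+\eta)\geq\chi(\cO_X)>p_g(X).
\]
Theorem \ref{thm_theta} gives (2).
\end{proof}

\begin{remark}
Corollary \ref{cor_regular} and Example \ref{ex_two} show that, over all regular minimal complex surfaces of general type,
\[
\frac14\leq\limsup_{K_X^2\to\infty}\frac{\log_2|H_1(X,\ZZ)|}{K_X^2}\leq3.
\]
\end{remark}

\section{A partial refinement for geometric genus zero}\label{sec_pg0}

When $p_g=0$ there is no canonical curve. However, $|K_X+\eta|$ is non-empty for every torsion class $\eta\neq0$, and a smooth member can be used instead.

\begin{proposition}\label{prop_pg0}
Let $X$ be a minimal complex surface of general type with $p_g=0$. Suppose that for some torsion class $\eta_0$ of order $\ell\geq2$, the system $|K_X+\eta_0|$ consists of a single smooth curve $C$. Then
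\[
|H_1(X,\ZZ)|\leq\frac{\ell}{\ell-1}\,2^{K_X^2+1}.
\]
\end{proposition}

\begin{proof}
We have $q=0$ and $\chi(\cO_X)=1$, and $C$ is connected of genus $K_X^2+1$. By Riemann--Roch, $h^0(C+\eta)\geq1=h^0(C)$ for every $\eta\neq-\eta_0$.

From each coset $\rho+\langle\eta_0\rangle$ in $T$ take the elements
\[
\rho,\ \rho+\eta_0,\ \ldots,\ \rho+(\ell-2)\eta_0,
\]
in this order, and concatenate these lists. The result has $\sigma(X)(\ell-1)/\ell$ terms. A later term minus an earlier one is never $-\eta_0$, so Proposition \ref{prop_theta} applies.
\end{proof}

Equality holds for the classical Godeaux surface, the quotient of the Fermat quintic by a free diagonal action of $\ZZ/5$. There $K_X^2=1$ and $\sigma(X)=\ell=5$, and one takes for $C$ the image of a coordinate plane section. We do not know whether the hypothesis on $|K_X+\eta_0|$ can be dropped, which would give $|H_1(X,\ZZ)|\leq2^{K_X^2+2}$ for all these surfaces.

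\end{document}
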